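\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Chiral polytopes for $\PSL(3,q)$]{Short proofs for the chiral polytopes of the groups $\PSL(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leemans and Vandenschrick constructed chiral polytopes of rank four for all groups $\PSL(3,q)$ with $q\geq 5$, and of rank five for some of them. They also excluded rank six and above for $\PSL(3,q)$ and $\PSU(3,q)$. We reprove the three results by elementary linear algebra. The bound on the rank, first obtained from a classification of string C-subgroups, follows in one page by looking at the first and last generators. It holds for every absolutely irreducible subgroup of $\PGL(3,K)$, over any field $K$.
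\end{abstract}

\maketitle

\section{Introduction}

Most non-abelian finite simple groups are automorphism groups of chiral polyhedra. By a theorem of Leemans and Liebeck~\cite{LL}, one only has to set aside $\Alt(7)$ and the families $\PSL(2,q)$, $\PSL(3,q)$ and $\PSU(3,q)$. For these groups it is natural to turn to higher ranks.

Leemans, Moerenhout and O'Reilly-Regueiro~\cite{LMO} found rank four examples for many groups $\PSL(2,q)$ and ruled out every larger rank. For $\PSL(3,q)$ and $\PSU(3,q)$, rank three was excluded by Breda d'Azevedo and Catalano~\cite{BC}. Leemans and Vandenschrick~\cite{LV} then established the three theorems below, of which we give simpler proofs. The first provides a polytope for every $q\geq 5$.

\begin{theorem}\label{rank4}
Let $q\geq 5$ and let $x$ generate $\FF_q^*$. The matrices
\[
\sigma_1=\begin{pmatrix} x&1&0\\ 0&1+x^{-1}&-x^{-1}\\ 0&1&0\end{pmatrix},\quad
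\sigma_2=\begin{pmatrix} -x^{-1}&0&0\\ 0&0&1\\ 0&x&0\end{pmatrix},
\]
\[
\sigma_3=\begin{pmatrix} x&0&0\\ x-x^{-1}&1&0\\ x-x^{-1}&0&x^{-1}\end{pmatrix}
\]
give distinguished generators of a self-dual chiral $4$-polytope with group $\PSL(3,q)$ and type $\{q-1,\frac{2(q-1)}{(3,q-1)},q-1\}$. The subgroups $\gen{\sigma_1,\sigma_2}$ and $\gen{\sigma_2,\sigma_3}$ are the full setwise stabilisers of a pair of lines and of a pair of points of $\PG(2,q)$, respectively.
\end{theorem}

The second concerns rank five.

\begin{theorem}\label{rank5}
Let $p\equiv 1\pmod 6$ be prime, let $w\in\FF_p$ be either primitive cube root of unity, and let $k=\pm1$. The matrices $\sigma_1=\diag(1,w,w^2)$,
\[
\sigma_2=\begin{pmatrix} -1&0&-k\\ 0&-w^2&-kw^2\\ 0&0&w\end{pmatrix},\quad
\sigma_3=\begin{pmatrix} 1&k&0\\ 0&k&1\\ 0&-1&0\end{pmatrix},\quad
\sigma_4=\begin{pmatrix} 0&1&0\\ 0&0&1\\ 1&0&0\end{pmatrix}
\]
give distinguished generators of a chiral $5$-polytope with group $\PSL(3,p)$. Its type is $\{3,6,6,3\}$ if $k=1$ and $\{3,6,3,3\}$ if $k=-1$.
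\end{theorem}

The third says that one can go no further.

\begin{theorem}\label{rank6}
For every prime power $q$, a chiral polytope with automorphism group $\PSL(3,q)$ or $\PSU(3,q)$ has rank at most five.
\end{theorem}

The largest simplification is in Theorem~\ref{rank6}. Its proof in~\cite{LV}, which we cite in the arXiv version, takes up most of that paper. It classifies the string C-groups inside $\PSL(3,q)$ rank by rank, separately for odd and even $q$, using the subgroups of $\PGL(2,q)$ and the regular polytopes of these groups. We need no classification and no distinction of characteristic. We show that the first and last generators are commuting elations, and deduce that the whole group fixes a point or a line. Bilinear forms, which enter here through transposition, were used for regular polytopes of three-dimensional groups by Brooksbank and Vicinsky~\cite{BV}. Spiga~\cite{Spiga} bounded the rank for the Suzuki groups by another direct study of the two outer generators.

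For Theorems~\ref{rank4} and~\ref{rank5} we keep the geometric objects found in~\cite{LV}: the two points, the two lines and the polarity in rank four, and the invariant point or conic in rank five. The verification is what changes. A single commutator determines the relevant subgroups, including one whose computation is omitted in~\cite{LV}. Chirality is read from the eigenvalues of $\sigma_3$, much as for maps with a one-dimensional affine group~\cite{JJ}, so the automorphisms of $\PSL(3,q)$ need not be known.

Section~\ref{prelim} recalls the group-theoretic description of chiral polytopes and contains three small lemmas. Sections~\ref{srank4}, \ref{srank5} and~\ref{srank6} prove the three theorems and are independent of one another. Section~\ref{conclusion} contains some final comments.

\section{Preliminaries}\label{prelim}

Let $n\geq 3$ and let $G$ be generated by non-identity elements $\sigma_1,\dots,\sigma_n$. Put $t_j=\sigma_1\cdots\sigma_j$ and $G_{i,j}=\gen{\sigma_i,\dots,\sigma_j}$, the latter being trivial if $j<i$. The only result on polytopes that we use is due to Schulte and Weiss~\cite[Theorem 1 and Lemma 10]{SW}: the $\sigma_i$ are distinguished generators of a chiral polytope of rank $n+1$ with automorphism group $G$ if and only if
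\begin{itemize}
\item[(C1)] $(\sigma_i\cdots\sigma_j)^2=1$ for $1\leq i<j\leq n$;
\item[(C2)] $G_{i,j-1}\cap G_{i+1,j}=G_{i+1,j-1}$ for $1\leq i<j\leq n$;
\item[(C3)] no automorphism of $G$ inverts $\sigma_1$ and fixes $t_2,\dots,t_n$.
\end{itemize}
Their recursive form of the intersection property asks for $G_{1,j-1}\cap G_{i,j}=G_{i,j-1}$ when $2\leq i\leq j$. It follows by applying (C2) with first index $1,\dots,i-1$ in turn. The type of the polytope lists the orders of the $\sigma_i$. The dual polytope is again chiral and has generators $(\sigma_n^{-1},\dots,\sigma_1^{-1})$.

\begin{lemma}\label{relations}
Condition \textup{(C1)} holds if and only if $t_j^2=1$ for $j\geq2$, $t_j$ inverts $\sigma_1$ for $j\geq 3$, and $t_h$ commutes with $t_j$ for $2\leq h\leq j-2$. In that case:
\begin{enumerate}
\item $\sigma_j=t_{j-1}t_j$ for $j\geq 3$, and $\sigma_1$ commutes with $\sigma_j$ for $j\geq 4$;
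\item if $\sigma_i$ and $\sigma_{i+1}$ commute and $\gen{\sigma_i}\cap\gen{\sigma_{i+1}}=1$, then $\sigma_i^2=\sigma_{i+1}^2=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence and (1) follow from $\sigma_i\cdots\sigma_j=t_{i-1}^{-1}t_j$ for $i\geq2$. In (2), the relation $(\sigma_i\sigma_{i+1})^2=1$ becomes $\sigma_i^2=\sigma_{i+1}^{-2}$.
\end{proof}

The next lemma is our test for chirality.

\begin{lemma}\label{chiral}
Assume \textup{(C1)}. Let $N$ be $\gen{\sigma_2,\sigma_3}$ or $\gen{\sigma_2^2,\sigma_3}$, and suppose that $N$ has an elementary abelian normal Sylow $p$-subgroup $T$. If the $\FF_p$-linear maps induced on $T$ by $\sigma_3$ and $\sigma_3^{-1}$ have different eigenvalues in $\overline{\FF}_p$, then \textup{(C3)} holds.
\end{lemma}
\begin{proof}
An automorphism violating (C3), followed by conjugation by $t_2$, inverts both $\sigma_2=\sigma_1^{-1}t_2$ and $\sigma_3=t_2t_3$. It therefore preserves $N$ and $T$, and its restriction to $T$ conjugates one of the two linear maps to the other.
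\end{proof}

The last lemma identifies the subgroups that we shall meet. Here and below, $p$ is the characteristic of $\FF_q$.

\begin{lemma}\label{affine}
Let $a\colon u\mapsto Au$ and $b\colon u\mapsto Bu+c$ be affine transformations of $\FF_q^2$, with $A$ and $B$ diagonal. Suppose that $(A-I)c$ has no zero coordinate and that $\gen{A,B}$ spans the diagonal matrices over $\FF_p$. Then $\gen{a,b}$ consists of all affine maps with linear part in $\gen{A,B}$.
\end{lemma}
\begin{proof}
The commutator $aba^{-1}b^{-1}$ is the translation by $(A-I)c$. The vectors of the translations in $\gen{a,b}$ form an additive group invariant under $\gen{A,B}$, hence under all diagonal matrices. So every vector occurs.
\end{proof}

The spanning hypothesis is automatic if $q=p$ and $A$ is not scalar.

Matrices act on column vectors with coordinates $(X,Y,Z)$ and standard basis $e_1,e_2,e_3$. We use the same letter for a matrix and for the projectivity it induces. Recall that the elementary matrices $I+\lambda E_{ij}$ ($i\neq j$) generate $\SL(3,q)$.

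\section{The polytopes of rank four}\label{srank4}

\begin{proof}[Proof of Theorem~\ref{rank4}]
Put $y=x^{-1}$ and $d=x-y$. As $q\geq5$, we have $x^2\neq1$ and $x^3\neq 1$.

\emph{Relations and duality.} The matrices $\sigma_1\sigma_2+I$, $\sigma_2\sigma_3+I$ and $\sigma_1\sigma_2\sigma_3+I$ are
\[
\begin{pmatrix}1\\1+y\\2\end{pmatrix}(0,0,1),\qquad
\begin{pmatrix}0\\1\\x\end{pmatrix}(d,1,y),\qquad
\begin{pmatrix}1\\1+y\\1+x\end{pmatrix}(1-y,0,y).
\]
Each has the form $uv$ with $vu=2$, so that $(uv-I)^2=I$. This is (C1). The invertible symmetric matrix
\[
D=\begin{pmatrix}(x-1)d&0&0\\0&x&-1\\0&-1&1\end{pmatrix}
\]
satisfies $\sigma_i^{\top}D=D\sigma_{4-i}$. Thus the automorphism $\delta(g)=D^{-1}g^{-\top}D$ of $\PSL(3,q)$ sends $\sigma_i$ to $\sigma_{4-i}^{-1}$, which will give self-duality. It carries the stabilisers of the points $P=\gen{e_2}$ and $P'=\gen{e_3}$ to those of their polar lines $\ell\colon Z=xY$ and $\ell'\colon Z=Y$.

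\emph{The subgroups.} The elements of $\PSL(3,q)$ fixing $P$ and $P'$ are the affine maps of the plane $X=1$ whose linear part is diagonal and has a cube as determinant. In the coordinates $(Y,Z)$,
\[
\sigma_2^2\colon u\mapsto Au,\qquad \sigma_3\colon u\mapsto Bu+(yd,yd),\qquad A=x^3I,\quad B=\diag(y,y^2).
\]
Any diagonal linear part becomes scalar after multiplication by a power of $B$. Moreover,
\begin{equation}\label{scalar}
\text{a scalar matrix $\alpha I$ whose determinant $\alpha^2$ is a cube is a power of $A$,}
\end{equation}
because $\alpha=\alpha^3/\alpha^2$. So $\gen{A,B}$ is the whole group of these linear parts. Its $\FF_p$-span contains $A^2B^3-I=\diag(x^3-1,0)$ and $AB^3-I=\diag(0,y^3-1)$. Multiplying these by the powers of $B$ and of $AB=\diag(x^2,x)$ respectively, we see that it contains all diagonal matrices.

By Lemma~\ref{affine}, $N=\gen{\sigma_2^2,\sigma_3}$ is the full stabiliser of both $P$ and $P'$. Since $\sigma_2$ swaps these points, $G_{2,3}$ is the stabiliser of $\{P,P'\}$. Applying $\delta$ shows that $G_{1,2}$ is the stabiliser of $\{\ell,\ell'\}$.

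The translation group $T\leq N$ is generated by the $I+\lambda E_{21}$ and $I+\lambda E_{31}$, and $\delta(T)$ by the $I+\lambda E_{12}$ and $I+\lambda E_{13}$. Commutators give the other elementary matrices, so $G=\PSL(3,q)$.

\emph{Type and intersection property.} The order of $\sigma_2$ is twice that of $x^3$, namely $2(q-1)/(3,q-1)$. We have $\sigma_3^{q-1}=1$, since $\sigma_3$ has distinct eigenvalues $x,1,y$. For $0<m<q-1$, the linear part $B^m$ is diagonal and not scalar, so $\sigma_3^m\notin\gen{\sigma_2}$. Hence $\sigma_3$ has order $q-1$ and $\gen{\sigma_2}\cap\gen{\sigma_3}=1$. By $\delta$, the same is true of $\sigma_1$.

Let $g\in G_{1,2}\cap G_{2,3}$. After multiplying by $\sigma_2$ if necessary, $g$ fixes $P$ and $P'$. It fixes the origin $\ell\cap\ell'$, so it is a diagonal linear map, and it preserves the set $\{1,x\}$ of slopes of $\ell'$ and $\ell$. As $x^2\neq1$, it is scalar, and \eqref{scalar} gives $g\in\gen{\sigma_2}$. This proves (C2).

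\emph{Chirality.} The group $T\cong\FF_q^2$ is a normal Sylow $p$-subgroup of $N$. Over $\FF_p$, the eigenvalues of $\sigma_3$ on $T$ are the Galois conjugates of $y$ and $y^2$, while $x$ is an eigenvalue of $\sigma_3^{-1}$. If $p$ is odd, $x$ is a non-square and so is not conjugate to $y^2$. If $p=2$, then $y^2$ is conjugate to $y$. Finally, $x=y^{p^i}$ with $p^i<q$ would give $q-1\leq p^i+1\leq q/2+1$, that is, $q\leq4$. So Lemma~\ref{chiral} yields (C3).
\end{proof}

\section{The polytopes of rank five}\label{srank5}

\begin{proof}[Proof of Theorem~\ref{rank5}]
Let $\Pi_{ij}$ be the permutation matrix of the transposition $(i\,j)$. Then
\[
t_2=\begin{pmatrix}-1&0&-k\\0&-1&-k\\0&0&1\end{pmatrix},\qquad t_3=-\Pi_{23},\qquad t_4=-\Pi_{12}.
\]
These are involutions, $t_2$ commutes with $t_4$, and $t_3,t_4$ invert $\sigma_1$ up to scalars. So (C1) holds by Lemma~\ref{relations}. Put $\zeta=-w^2$, a primitive sixth root of unity. The eigenvalues of $\sigma_2$ are $-1,\zeta,w$, and for $k=1$ those of $\sigma_3$ are $1,\zeta,\zeta^{-1}$. The other generators have eigenvalues $1,w,w^2$. This gives the stated orders.

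On the plane $Z=1$ we have $\sigma_1(X,Y)=(wX,w^2Y)$ and $t_2(X,Y)=(-X-k,-Y-k)$. By Lemma~\ref{affine}, $G_{1,2}$ contains all translations and has order $6p^2$. Conjugating the translations by permutation matrices gives all elementary matrices, so $G=\PSL(3,p)$.

Consecutive generators generate cyclic groups with trivial intersection. Indeed, $\sigma_1$ and $\sigma_4$ have prime order, $G_{1,2}\neq\gen{\sigma_2}$, and $\sigma_3$ fixes $\gen{e_1}$ whereas $\sigma_4$ does not. Also $\sigma_2$ fixes $\gen{e_2}$ and no non-trivial power of $\sigma_3$ does: $\sigma_3e_2=-(1,1,1)$ if $k=-1$, while $\sigma_3^2e_2=(2,0,-1)$ and $\sigma_3^3e_2=(2,-1,0)$ if $k=1$. With $M=G_{2,3}$, it remains to show that
\[
\text{(a) } G_{1,3}\cap G_{2,4}=M,\qquad
\text{(b) } G_{1,2}\cap M=\gen{\sigma_2},\qquad
\text{(c) } M\cap G_{3,4}=\gen{\sigma_3}.
\]
Let $\mu_6=\gen{\zeta}$. The eigenvalue at $e_1$ of every element of $G_{1,3}$ lies in $\mu_6$. This condition does not depend on the matrix chosen in $\SL(3,p)$.

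\emph{The case $k=1$.} The vector $v=(1,w,w^2)$ is an eigenvector of $\sigma_2,\sigma_3,\sigma_4$, with eigenvalues $w,\zeta,w$. On the affine plane of points $\gen{e_2+\xi e_1+\eta v}$,
\[
\sigma_2(\xi,\eta)=(\zeta^2\xi,\zeta\eta),\qquad \sigma_3(\xi,\eta)=(\zeta\xi+w,\zeta^2\eta+1).
\]
The linear parts generate a group of order $12$, so $|M|=12p^2$ by Lemma~\ref{affine}. Only $36p^2/3$ elements of $\PSL(3,p)$ multiply both $e_1$ and $v$ by elements of $\mu_6$, which proves (a). The point $\gen v$ is off the line $Z=0$, so its stabiliser in $G_{1,2}$ has order $6$, which proves (b). Finally, $\sigma_4$ and $\sigma_3\sigma_4$ act on the plane $X+Y+Z=1$, the first with order $3$ and the second with linear part $-I$. The stabiliser of $e_1$ in $G_{3,4}$ thus has order at most $6$, which proves (c).

\emph{The case $k=-1$.} Substituting $\sigma_2,\sigma_3,\sigma_4$ in the non-degenerate form $XY+wYZ+w^2ZX$ multiplies it by $w^2,w,w^2$. So $G_{2,4}$ preserves a conic through $\gen{e_1}$. The stabiliser of the conic and of this point is $\AGL(1,p)$. In the usual parametrisation $(z^2,z,1)$ of a conic, the map $z\mapsto\lambda z+\nu$ has a triangular matrix with diagonal $(\lambda,1,\lambda^{-1})$, so $\lambda$ is its eigenvalue at the fixed point $z=\infty$. Hence $|G_{1,3}\cap G_{2,4}|\leq6p$.

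On the other hand, $M$ contains $\sigma_2$, of order $6$. It also contains the commutator of $\sigma_2$ and $\sigma_3$, which is non-trivial by Lemma~\ref{relations}(2) and so has order $p$. Thus $|M|=6p$ and (a) holds. Now $\gen{\sigma_2}$ is maximal in $M$, and $\sigma_3\notin G_{1,2}$ because it moves the line $Z=0$. This gives (b). The group $G_{3,4}$ is a quotient of the $(3,3,2)$ triangle group $\Alt(4)$, whose subgroups of order $3$ are maximal, and $\sigma_4\notin M$. This gives (c).

\emph{Chirality.} In both cases the translations form a normal Sylow $p$-subgroup of $M$. On it, $\sigma_3$ has the eigenvalues $\zeta,\zeta^2$ if $k=1$, and a single eigenvalue of order $3$ if $k=-1$. Neither set is closed under inversion, so Lemma~\ref{chiral} yields (C3).
\end{proof}

\section{Ranks six and higher}\label{srank6}

In this section $K$ is an algebraically closed field of any characteristic. An \emph{elation} is an element of $\PGL(3,K)$ represented by a matrix $C\neq I$ with $(C-I)^2=0$. It has a centre and an axis, which are incident. Its fixed points are the points of the axis, and its fixed lines are the lines through the centre.

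\begin{lemma}\label{elation}
Let $g\in\PGL(3,K)$ be conjugate to $g^{-1}$, with $g^2\neq1$ and with non-abelian centraliser. If $g$ has a repeated eigenvalue, then $g$ is an elation.
\end{lemma}
\begin{proof}
Represent $g$ by a matrix $C$ with eigenvalues $1,1,\lambda$. If $C$ is similar to $cC$ or to $cC^{-1}$, then $c=1$, by comparison of the repeated eigenvalues. Therefore $\lambda=\lambda^{-1}$, and the centraliser of $g$ is the image of that of $C$. The latter is non-abelian, so it does not consist of polynomials in $C$, and the minimal polynomial of $C$ has degree less than $3$. Hence $(C-I)(C-\lambda I)=0$. Since $C^2\neq I$, we must have $\lambda=1$.
\end{proof}

\begin{theorem}\label{reducible}
If $G\leq\PGL(3,K)$ is the automorphism group of a chiral polytope of rank at least six, then $G$ fixes a point or a line.
\end{theorem}
\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ be distinguished generators, so $n\geq5$. We use Lemma~\ref{relations} throughout. If $\sigma_1^2=1$, the identity automorphism violates (C3). So $\sigma_1^2\neq1$, and dually $\sigma_n^2\neq 1$. It follows that $\sigma_{n-1}$ and $\sigma_n$ do not commute, although both commute with $\sigma_1$.

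\emph{Step 1: $\sigma_1$ has a repeated eigenvalue.} Suppose not. Then $\sigma_1$ is diagonal in some basis $e_1,e_2,e_3$ and has exactly three fixed points. We show that, after rescaling this basis, all the $t_j$ are symmetric matrices.

Each of $t_{n-2},t_{n-1},t_n$ inverts $\sigma_1$, and so permutes the three points. None is diagonal, as $\sigma_1\neq\sigma_1^{-1}$, so each induces a transposition. Since $t_{n-2}$ and $t_n$ commute, they induce the same one, say $(2\,3)$. The transposition induced by $t_{n-1}$ is different, for otherwise $\sigma_{n-1}=t_{n-2}t_{n-1}$ and $\sigma_n=t_{n-1}t_n$ would be diagonal and would commute. Say it is $(1\,2)$. Choose matrices with $t_ne_1=e_1$ and $t_{n-1}e_3=e_3$; their squares are then $I$. After replacing $e_1$ by $t_{n-1}e_2$ and $e_3$ by $t_ne_2$, they are the permutation matrices of $(2\,3)$ and $(1\,2)$.

A matrix $g$ that commutes projectively with a matrix $h$ of square $I$ commutes with it exactly. Indeed, $ghg^{-1}=ch$ gives $c^2=1$ by squaring and $c^3=1$ by taking determinants. Now $t_{n-2}$ is monomial of shape $(2\,3)$ and commutes with $t_n$, so its two non-zero off-diagonal entries are equal. For $2\leq j\leq n-3$, the matrix $t_j$ commutes with $t_{n-1}$ and $t_n$, hence with all permutation matrices, so all its off-diagonal entries are equal.

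Thus $\sigma_1,t_2,\dots,t_n$ are symmetric. The automorphism $g\mapsto g^{-\top}$ of $\PGL(3,K)$ inverts $\sigma_1$ and fixes each $t_j$. These elements generate $G$, so it restricts to an automorphism of $G$, contrary to (C3).

\emph{Step 2: a fixed point or line.} By Step 1 and Lemma~\ref{elation}, $\sigma_1$ is an elation. Dually, so is $\sigma_n$. As they commute, each fixes the centre of the other, so both centres lie on both axes. Hence they have the same centre or the same axis; call it $W$. The elements $\sigma_1,t_3,\dots,t_n$ centralise or invert $\sigma_1$, so they fix $W$. Since $n\geq5$, the dual of Lemma~\ref{relations}(1) shows that $\sigma_2$ centralises $\sigma_n$, so it too fixes $W$. Together these elements generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank6}]
Take $K=\overline{\FF}_q$. The natural modules of $\SL(3,q)$ and $\mathrm{SU}(3,q)$ are absolutely irreducible for every $q$ (see~\cite[Section 2.10]{KL}). So $\PSL(3,q)$ and $\PSU(3,q)$ fix no point and no line of $\PG(2,K)$, and Theorem~\ref{reducible} applies.
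\end{proof}

\section{Concluding remarks}\label{conclusion}

Theorem~\ref{reducible} uses neither finiteness nor simplicity. It therefore bounds the rank by five for every absolutely irreducible subgroup of $\PGL(3,K)$, over any field, and in particular for $\PGL(3,q)$ and $\mathrm{PGU}(3,q)$. Theorem~\ref{rank5} shows that this bound is attained. Step 1 does not apply to those examples because, for $n=4$, the involution $t_{n-2}=t_2$ need not invert $\sigma_1$.

We have not addressed the question, left open in~\cite{LV}, of which groups $\PSU(3,q)$ occur in rank four or five.

\end{document}
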